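\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vp}{\varphi}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Aone}{{\rm A}^{(1)}_{n-1}}
\newcommand{\Cone}{{\rm C}^{(1)}_{n-1}}
\newcommand{\Atwo}{{\rm A}^{(2)}_{2n-2}}
\newcommand{\Dtwo}{{\rm D}^{(2)}_{n}}

\title{\textbf{\large Polyhedral realizations for $B(\infty)$ and height functions\\
on colored paths of type $\Aone$, $\Cone$, $\Atwo$, $\Dtwo$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-30pt}

\begin{abstract}
A sequence $\iota$ of indices gives an embedding $\Psi_\iota$ of the crystal
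$B(\infty)$ into an infinite lattice. For adapted $\iota$ and the affine types
$\Aone$, $\Cone$, $\Atwo$, $\Dtwo$, Kanakubo proved that the image is cut out by
inequalities indexed by extended Young diagrams, revised extended Young diagrams
and Young walls. We give a short proof of this theorem which treats all four
types together. The three kinds of objects are height functions on a colored
path. A height function orients the path, and its inequality is a sum over sinks
minus a sum over sources. The case analysis of the original proof is replaced by
one computation, in which a sink is turned into a source.
\end{abstract}

\section{Introduction}

The crystal base $B(\infty)$ of $U_q^-(\mathfrak g)$ \cite{K1} turns many
questions on representations of a symmetrizable Kac-Moody algebra $\mathfrak g$
into combinatorics. Kashiwara's embedding $\Psi_\iota$ \cite{K3}, which depends
on an infinite sequence $\iota$ of indices, provides it with integer
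coordinates. In \cite{NZ}, Nakashima and Zelevinsky showed that, under a
positivity assumption, inequalities for ${\rm Im}(\Psi_\iota)$ are generated
from the coordinate functions by adding and subtracting certain linear forms
$\beta_j$. For a given $\iota$, it remains to verify the assumption and to list
the inequalities.

In \cite{KaN}, this was done for the classical finite types and the so-called
adapted sequences. In \cite{Ka1}, Kanakubo did it for adapted sequences in types
$\Aone$, $\Cone$, $\Atwo$ and $\Dtwo$. His answer uses the extended Young
diagrams of \cite{JMMO,KMM}, a revised version of them, and the Young walls of
\cite{Kang}. The result was carried over to $B(\lambda)$ in \cite{Ka2}. A
description by walls for all classical affine types is given in \cite{Ka3}, and
\cite{Ka4} uses these descriptions as input for a comparison with monomial
crystals.

The main step of \cite{Ka1} is to show that adding a box to a diagram, or a
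block to a wall, subtracts some $\beta_j$ from the associated linear form. This
is verified in \cite[Sect.5]{Ka1} object by object and color by color, by
listing the possible shapes near the new box. The revised diagrams of type
$\Atwo$ alone take about twenty tables, the walls need further ones, and type
$\Cone$ is treated by analogy.

In this article, we prove the main theorems of \cite{Ka1} without these lists.
Each object is encoded by a function $N$ on a path whose vertices $t$ are colored
by indices:
\begin{center}
\begin{tabular}{|c|c|c|}\hline
object & path & $N_t$ counts \\ \hline
extended Young diagram & line & boxes on a diagonal \\ \hline
revised extended Young diagram & line & boxes added to a column \\ \hline
proper Young wall & half-line & blocks added to a row \\ \hline
\end{tabular}
\end{center}
The same rule describes the resulting functions in all cases: moving away from
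the root of the path, $N$ weakly decreases, and it drops by at most one when the
color changes. Each edge at which the color changes thus has two states, which we
view as its two orientations. The point of the article is that the linear form of
\cite{Ka1} equals a signed sum over the sinks and sources of this orientation,
see (\ref{H}). The single and double admissible points of \cite{Ka1}, which cause
most of the cases, do not occur in this sum. Adding a box reverses at most two
arrows, and its effect is computed in a few lines (Proposition \ref{move}). The
only fact about crystals that we quote is the existence of $\Psi_\iota$, and no
result of \cite{Ka1,Ka2,Ka3,Ka4} is used.

Several ingredients are not new. Theorem \ref{main}, and the plan of proving it
by adding one box at a time, are due to Kanakubo. Proposition \ref{crit} is the
argument of \cite[Theorem 3.1]{NZ}, in the one-step form of \cite[Sect.2]{Ka1},
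and the induction in subsection \ref{conv} follows \cite[Sect.6]{Ka1}. Reading a
partition along its diagonals is standard, and walls are well known to be
partitions in which only certain parts may repeat (compare \cite{LT,Oh}). The
relation between height functions, orientations and sink-source moves is also
classical, see \cite{Pr}.

The article is arranged as follows. Sect.2 recalls $\Psi_\iota$ and proves a
criterion for a family of inequalities to define its image. The diagrams and
walls are defined in Sect.3, and the theorem is stated in Sect.4. The new
argument is in Sect.5, and Sect.6 deduces the theorem from it.

\section{Polyhedral realizations of $B(\infty)$ and a criterion}

\subsection{Notation}

Let $(a_{i,j})_{i,j\in I}$, with $I=\{1,\dots,n\}$ and
$a_{i,j}=\langle h_i,\alpha_j\rangle$, be the generalized Cartan matrix of
$\mathfrak g$. Fix a sequence $\iota=(\dots,i_2,i_1)$ in $I$ in which consecutive
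terms differ and every index occurs infinitely often. For $j\ge1$, let $j^+$ be
the least $l>j$ with $i_l=i_j$. Let $j^-$ be the greatest $l<j$ with $i_l=i_j$,
or $0$ if there is none.

We write $\ZZ^\infty$ for the group of finitely supported integer sequences
$\ba=(\dots,a_2,a_1)$ and $x_j$ for its $j$-th coordinate function. A
\emph{form} is a finite $\ZZ$-linear combination of the $x_j$. Put
\begin{equation}\label{beta}
\sigma_j:=x_j+\sum_{l>j}a_{i_j,i_l}x_l,\qquad
\beta_j:=\sigma_j-\sigma_{j^+}=x_j+\sum_{j<l<j^+}a_{i_j,i_l}x_l+x_{j^+},
\qquad \beta_0:=0 .
\end{equation}

\subsection{Polyhedral realizations of $B(\infty)$}

For $\ba\in\ZZ^\infty$ and $i\in I$, let $\varepsilon_i(\ba)$ be the maximum of
$\sigma_j(\ba)$ over the $j$ with $i_j=i$. The operator $\tilde f_i$ adds $1$ to
$a_j$ for the least such $j$ attaining the maximum. If $\varepsilon_i(\ba)>0$,
then $\tilde e_i$ subtracts $1$ from $a_j$ for the greatest such $j$, and
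$\tilde f_i\tilde e_i\ba=\ba$. Otherwise $\tilde e_i$ annihilates $\ba$. These
are the Kashiwara operators of a crystal $\ZZ^\infty_\iota$ \cite{NZ}.

\begin{thm}[\cite{K3,NZ}]
There is a unique strict embedding of crystals
$\Psi_\iota:B(\infty)\hookrightarrow\ZZ^\infty_\iota$ which sends the highest
weight element to the zero sequence $\mathbf 0$. Consequently,
${\rm Im}(\Psi_\iota)$ is the smallest subset of $\ZZ^\infty$ that contains
$\mathbf 0$ and is stable under all $\tilde f_i$.
\end{thm}

\subsection{Closed families of forms}

For a form $\vp=\sum_l c_lx_l$, define $S'_j\vp$ to be $\vp-\beta_j$,
$\vp+\beta_{j^-}$ or $\vp$ according as $c_j>0$, $c_j<0$ or $c_j=0$ \cite{Ka1}.
Let $\Xi'_\iota$ be the smallest set of forms that contains all $x_j$ and is
stable under all $S'_j$. The \emph{$\Xi'$-positivity condition} on $\iota$
requires $c_j\ge0$ whenever $\sum_l c_lx_l\in\Xi'_\iota$ and $j^-=0$.

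\begin{defn}
A set $F$ of forms is \emph{closed} if, for all $\vp=\sum_l c_lx_l\in F$ and
$j\ge1$,
\begin{itemize}
\item[(C1)] $c_j>0$ implies $\vp-\beta_j\in F$;
\item[(C2)] $c_j<0$ implies $j^-\neq0$ and $\vp+\beta_{j^-}\in F$.
\end{itemize}
\end{defn}

\begin{prop}\label{crit}
If $F$ is closed and contains all $x_j$, then the $\Xi'$-positivity condition
holds, and ${\rm Im}(\Psi_\iota)$ is equal to
$\Sigma:=\{\ba\in\ZZ^\infty\mid\vp(\ba)\ge0\text{ for all }\vp\in F\}$.
\end{prop}

\begin{proof}
We have $\Xi'_\iota\subset F$, so positivity follows from (C2). Take
$\ba\in\Sigma$ and $\vp=\sum_l c_lx_l\in F$.

Suppose that $\tilde f_i$ increases $a_j$. Then
$\vp(\tilde f_i\ba)=\vp(\ba)+c_j$, which is nonnegative if $c_j\ge0$. If $c_j<0$,
then applying (C2) $|c_j|$ times gives $\vp-c_j\beta_{j^-}\in F$. The choice of
$j$ gives $\beta_{j^-}(\ba)\le-1$, so
$\vp(\tilde f_i\ba)\ge(\vp-c_j\beta_{j^-})(\ba)\ge0$. Hence
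$\tilde f_i\Sigma\subset\Sigma$ and ${\rm Im}(\Psi_\iota)\subset\Sigma$.

Suppose that $\tilde e_i$ decreases $a_j$. Then
$\vp(\tilde e_i\ba)=\vp(\ba)-c_j$, which is nonnegative if $c_j\le0$. If $c_j>0$,
then $\vp-c_j\beta_j\in F$ by (C1), and $\beta_j(\ba)\ge1$ by the choice of $j$,
so $\vp(\tilde e_i\ba)\ge(\vp-c_j\beta_j)(\ba)\ge0$. Hence
$\tilde e_i\ba\in\Sigma$.

The entries of $\ba\in\Sigma$ are nonnegative. If $\ba\ne\mathbf 0$ and $j$ is
maximal with $a_j>0$, then $\sigma_j(\ba)>0$, so $\tilde e_{i_j}$ does not
annihilate $\ba$. By induction on the sum of the entries,
$\tilde e_{i_j}\ba$ lies in ${\rm Im}(\Psi_\iota)$, and therefore so does
$\ba=\tilde f_{i_j}\tilde e_{i_j}\ba$.
\end{proof}

\section{Extended Young diagrams and Young walls}

\subsection{Colored paths}

From now on, $\mathfrak g$ is of type $\Aone$ $(n\ge2)$, or of type $\Dtwo$,
$\Atwo$ or $\Cone$ $(n\ge3)$, numbered as in \cite{Ka1}. Two indices are adjacent
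in the Dynkin diagram when they are consecutive, modulo $n$ in type $\Aone$. For
adjacent indices $a_{i,j}=-1$, with the exceptions listed below. The table also
defines a periodic coloring $\pi:\ZZ\to I$.
\begin{center}
\begin{tabular}{|c|c|l|c|}\hline
type & entries equal to $-2$ & one period $\pi(1),\pi(2),\dots$ & length\\ \hline
$\Aone$ & $a_{1,2},\ a_{2,1}$ if $n=2$ & $1,2,\dots,n$ & $n$\\ \hline
$\Dtwo$ & $a_{1,2},\ a_{n,n-1}$ & $1,2,\dots,n,\dots,2$ & $2n-2$\\ \hline
$\Atwo$ & $a_{2,1},\ a_{n,n-1}$ & $1,2,\dots,n,\dots,2,1$ & $2n-1$\\ \hline
$\Cone$ & $a_{2,1},\ a_{n-1,n}$ & $1,2,\dots,n,n,\dots,2,1$ & $2n$\\ \hline
\end{tabular}
\end{center}
We regard $\ZZ$ as a path with edges $\{t,t+1\}$. An edge is \emph{pure} if its
ends have the same color, and \emph{mixed} otherwise. Pure edges occur only in
the last two types, and no two of them meet. Put $w(t):=2$ if $t$ lies on a pure
edge and $w(t):=1$ otherwise, so that $t$ lies on exactly $2/w(t)$ mixed edges.
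One reads off from the table that
\begin{equation}\label{cover}
-a_{\pi(t),d}=\sum_{u=t\pm1,\ \pi(u)=d}w(u)\qquad(t\in\ZZ,\ d\in I,\ d\ne\pi(t)).
\end{equation}
In words, an entry $-2$ comes either from two neighbors of the same color or from
one neighbor on a pure edge.

To each $k\in I$ we attach a path $V_k$ with \emph{root} $k$, and a set $\cT_k$
of objects defined in the next three subsections. Note that $\pi(k)=k$.
\begin{itemize}
\item[(E)] In types $\Aone$ and $\Dtwo$, we take $V_k=\ZZ$, and $\cT_k$ consists
of the extended Young diagrams of charge $k$.
\item[(R)] In type $\Atwo$ with $k\ne1$ and type $\Cone$ with $k\ne1,n$, we take
$V_k=\ZZ$, and $\cT_k$ consists of the revised extended Young diagrams of charge
$k$.
\item[(W)] In the remaining cases $k$ lies on a pure edge. We delete this edge
and let $V_k$ be the half-line containing $k$, that is, $V_1=\ZZ_{\ge1}$ or
$V_n=\ZZ_{\le n}$. The set $\cT_k$ consists of the proper Young walls of ground
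state $\Lambda_k$.
\end{itemize}
Every mixed edge at a vertex of $V_k$ belongs to $V_k$, and no pure edge of $V_k$
contains the root. Each edge of $V_k$ joins a \emph{parent} to a \emph{child},
the parent being the end nearer to $k$.

\subsection{Extended Young diagrams}

\begin{defn}[\cite{JMMO}]
An \emph{extended Young diagram} of charge $k$ is a weakly increasing sequence of
integers $(y_i)_{i\ge0}$ which is eventually equal to $k$. Its \emph{concave
corners} are the point $(0,y_0)$ and the points $(i+1,y_{i+1})$ with
$y_i<y_{i+1}$. Its \emph{convex corners} are the points $(i+1,y_i)$ with
$y_i<y_{i+1}$.
\end{defn}

\subsection{Revised extended Young diagrams}

In case (R), write $E_i$ for the edge $\{k+i,k+i+1\}$. The edges $E_{-1}$ and
$E_0$ are mixed.

\begin{defn}[\cite{Ka1}]\label{reyd}
A \emph{revised extended Young diagram} of charge $k$ is a sequence of integers
$(y_i)_{i\in\ZZ}$, with $y_i=k$ for $i\gg0$ and $y_i=k+i$ for $i\ll0$, whose
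differences $d_i:=y_{i+1}-y_i$ satisfy
\[
d_i\in\{0,1\}\ \ (E_i\text{ mixed}),\qquad
d_i\ge0\ \ (E_i\text{ pure},\ i>0),\qquad
d_i\le1\ \ (E_i\text{ pure},\ i<0).
\]
\begin{enumerate}
\item The point $(i,y_i)$ is \emph{admissible} if these conditions still hold
after decreasing $y_i$ by one. It is \emph{double} if moreover $d_{i-1}>0$,
$d_i=0$, and either $i>0$ and $E_i$ is pure, or $i<0$ and $E_{i-1}$ is pure.
\item The point $(i+1,y_i)$ is \emph{removable} if these conditions still hold
after increasing $y_i$ by one. It is \emph{double} if moreover $d_{i-1}=0$,
$d_i>0$, and either $i>0$ and $E_{i-1}$ is pure, or $i<0$ and $E_i$ is pure.
\end{enumerate}
\end{defn}

\subsection{Young walls}

In case (W), the ground state wall is a row of blocks of color $k$ and height
$\frac12$, one in each of the columns $0,1,2,\dots$, numbered from right to left.
We label the rows above it by the vertices of $V_k$, in order of distance from
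the root, beginning with $k$. A block in row $t$ has color $\pi(t)$ and height
$1/w(t)$. These are the stacking patterns of \cite{Kang} used in \cite{Ka1}: the
pattern of type $\Atwo$ when $\mathfrak g$ is of that type, and the patterns of
type $\Dtwo$ when $\mathfrak g$ is of type $\Cone$.

\begin{defn}[\cite{Kang,Ka1}]
A \emph{Young wall} is obtained by stacking finitely many blocks on the ground
state wall, so that the heights of the columns weakly decrease from right to
left. It is \emph{proper} if no two columns have the same integer height. Let a
proper wall be given.
\begin{enumerate}
\item A slot is \emph{admissible} if filling it gives a proper wall. It is
\emph{double} if filling it and the slot above it with two blocks of height
$\frac12$ also gives a proper wall.
\item A block is \emph{removable} if deleting it leaves a proper wall. It is
\emph{double} if it and the block below it have height $\frac12$ and deleting
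both leaves a proper wall.
\end{enumerate}
Blocks of the ground state wall are never deleted.
\end{defn}

\section{Combinatorial descriptions of inequalities}

\subsection{Setting and notation}

We assume that $\iota$ is \emph{adapted} \cite{KaN}: whenever $a_{c,d}<0$, the
occurrences of $c$ and $d$ in $\iota$ alternate. For such a pair, put $p_{c,d}=1$
if $c$ occurs before $d$ in $i_1,i_2,\dots$, and $p_{c,d}=0$ otherwise. Thus
$p_{c,d}+p_{d,c}=1$. We also put $p_{c,c}=0$.

If $i_j$ is the $r$-th occurrence of $c$, we write $(r,c)$ for the subscript $j$.
Between the $r$-th and $(r+1)$-th occurrences of $c$, an adjacent index $d$ occurs
exactly once, and this is its $(r+p_{d,c})$-th occurrence. So (\ref{beta})
becomes
\begin{equation}\label{beta2}
\beta_{r,c}=x_{r,c}+x_{r+1,c}+\sum_{d\,:\,a_{c,d}<0}a_{c,d}\,x_{r+p_{d,c},\,d}.
\end{equation}

Fix $s\ge1$ and $k\in I$. Define $P^k:V_k\to\ZZ_{\ge0}$ by $P^k(k)=0$ and
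$P^k(u)=P^k(t)+p_{\pi(u),\pi(t)}$ for $u$ a child of $t$, and abbreviate
\[
z_t(m):=x_{s+P^k(t)+m,\ \pi(t)}\qquad(t\in V_k,\ m\ge0).
\]
The two ends $t,t'$ of a pure edge satisfy $z_t(m)=z_{t'}(m)$.

\subsection{Assignment of inequalities}

An object $T\in\cT_k$ has positive and negative \emph{sites}, each of which
carries a variable:
\begin{center}
\begin{tabular}{|c|l|l|l|}\hline
 & site & sign & variable \\ \hline
(E) & concave corner $(i,j)$ & $+$ & $z_{i+j}(\min\{i,k-j\})$\\
    & convex corner $(i,j)$ & $-$ & $z_{i+j}(\min\{i,k-j\})$\\ \hline
(R) & admissible point $(i,y_i)$ & $+$ & $z_{k+i}(k+\min\{i,0\}-y_i)$\\
    & removable point $(i+1,y_i)$ & $-$ & $z_{k+i}(k+\min\{i,0\}-y_i)$\\ \hline
(W) & admissible slot in row $t$, column $i$ & $+$ & $z_t(i)$\\
    & removable block in row $t$, column $i$ & $-$ & $z_t(i+1)$\\ \hline
\end{tabular}
\end{center}
Let $L_{s,k,\iota}(T)$ be the sum of the variables of the positive sites minus
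the sum of the variables of the negative sites, where double sites are counted
twice.

\begin{rem}
These are the forms denoted $\overline L_{s,k,\iota}$, $L_{s,k,\iota}$,
$L^1_{s,k,\iota}$ and $L^2_{s,k,\iota}$ in \cite[Sect.4]{Ka1}. For walls, $P^k$ is
indexed there by levels of unit height instead of rows. The values agree, since
two rows in the same level are joined by a pure edge, on which $P^k$ is constant.
\end{rem}

\subsection{Combinatorial description of ${\rm Im}(\Psi_\iota)$}

Let $\Xi'_{s,k,\iota}$ be the set of forms obtained from $x_{s,k}$ by repeatedly
applying operators $S'_j$. Part (i) below comprises the four main theorems of
\cite[Sect.4]{Ka1}, and part (ii) is the refinement obtained in
\cite[Sect.6]{Ka1}.

\begin{thm}\label{main}
Let $\mathfrak g$ be of type $\Aone$ $(n\ge2)$, or of type $\Cone$, $\Atwo$ or
$\Dtwo$ $(n\ge3)$, and let $\iota$ be adapted.
\begin{itemize}
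\item[{\rm(i)}] The $\Xi'$-positivity condition holds, and
\[
{\rm Im}(\Psi_\iota)=\{\ba\in\ZZ^\infty\mid L_{s,k,\iota}(T)(\ba)\ge0
\text{ for all }s\ge1,\ k\in I,\ T\in\cT_k\}.
\]
\item[{\rm(ii)}] For all $s\geq1$ and $k\in I$, we have
$\Xi'_{s,k,\iota}=\{L_{s,k,\iota}(T)\mid T\in\cT_k\}$.
\end{itemize}
\end{thm}

\begin{ex}
In type ${\rm A}^{(2)}_4$, take $\iota=(\dots,3,1,2,3,1,2)$ and $k=1$. Then
$P^1(2)=P^1(3)=1$. Stacking zero, one or two blocks on column $0$ of the ground
state wall gives the forms
\[
x_{s,1},\qquad x_{s+1,2}-x_{s+1,1},\qquad x_{s+1,3}+x_{s+1,1}-x_{s+2,2}.
\]
\end{ex}

\section{Action of $S'$}

Throughout this section, $s$ and $k$ are fixed, and all vertices and edges are
those of $V_k$.

\subsection{Height functions and orientations}

The \emph{drop} of a function $N:V_k\to\ZZ$ along an edge is its value at the
parent minus its value at the child.

\begin{defn}
A \emph{height function} is a finitely supported function $N:V_k\to\ZZ$ whose
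drop is $0$ or $1$ along every mixed edge and is nonnegative along every pure
edge. A vertex $t$ is \emph{raisable} if $N+\one_t$ is a height function, and
\emph{lowerable} if $N-\one_t$ is one. Here $\one_t$ is the indicator function of
$t$. A pure edge with drop $0$ is called \emph{flat}.
\end{defn}

A height function is nonnegative, because it weakly decreases away from the root
and eventually vanishes. Given $N$, orient each mixed edge \emph{towards the
parent if its drop is $0$, and towards the child if its drop is $1$}. Pure edges
get no arrow. A mixed edge at $t$ allows $N_t$ to be increased by one exactly
when it points to $t$, and to be decreased by one exactly when it points away
from $t$. Either change reverses the arrow. Put
\[
\kappa_t:=\frac{w(t)}2\bigl(\#\{\text{arrows into }t\}-\#\{\text{arrows out of }t\}\bigr).
\]
Since there are $2/w(t)$ arrows at $t$, the number $\kappa_t$ is $1$ at a sink,
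$-1$ at a source, and $0$ otherwise. A pure edge obstructs a change only when it
is flat. Hence
\begin{equation}\label{rl}
\begin{aligned}
t\text{ is raisable}&\iff\kappa_t=1\text{ and $t$ is not the child on a flat edge},\\
t\text{ is lowerable}&\iff\kappa_t=-1\text{ and $t$ is not the parent on a flat edge}.
\end{aligned}
\end{equation}
We attach to $N$ the form
\begin{equation}\label{H}
H(N):=\sum_{t\in V_k}\kappa_t\,z_t(N_t),
\end{equation}
where the two terms belonging to a pure edge are added together first. The sum is
then finite. Indeed, far from the root $N$ vanishes and all arrows point towards
the root. There a vertex with two arrows has $\kappa_t=0$, and the two terms of a
pure edge cancel. For $N=0$ this applies everywhere except at the root, which is
a sink, so
\begin{equation}\label{H0}
H(0)=x_{s,k}.
\end{equation}

\subsection{Turning a sink into a source}

\begin{prop}\label{move}
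Let $t$ be raisable for a height function $N$, and write $z_t(N_t)=x_{r,c}$. Then
\[
H(N+\one_t)=H(N)-\beta_{r,c}.
\]
\end{prop}

\begin{proof}
Raising $t$ reverses the arrows at $t$, all of which pointed to $t$, and no other
arrows. So the term of $t$ in (\ref{H}) changes from $x_{r,c}$ to $-x_{r+1,c}$.
The only other terms that change are those of the neighbors $u$ of $t$ with color
$d:=\pi(u)\ne c$. For such $u$, the number $\kappa_u$ increases by $w(u)$ and
$N_u$ stays the same. As the edge pointed to $t$, we have
\[
\begin{array}{lll}
N_u=N_t, & P^k(u)=P^k(t)+p_{d,c} & \text{if $u$ is a child of $t$},\\[2pt]
N_u=N_t+1, & P^k(u)=P^k(t)+p_{d,c}-1 & \text{if $u$ is the parent of $t$}.
\end{array}
\]
In both cases $z_u(N_u)=x_{r+p_{d,c},\,d}$. Therefore
\[
H(N+\one_t)-H(N)=-x_{r,c}-x_{r+1,c}
+\sum_{u=t\pm1,\ \pi(u)\ne c}w(u)\,x_{r+p_{\pi(u),c},\,\pi(u)},
\]
which is $-\beta_{r,c}$ by (\ref{cover}) and (\ref{beta2}).
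\end{proof}

\subsection{Diagrams and walls as height functions}

\begin{prop}\label{dict}
There is a bijection $T\mapsto N$ from $\cT_k$ to the set of height functions
with the following properties.
\begin{itemize}
\item[{\rm(a)}] The positive (resp.\ negative) sites of $T$ correspond
bijectively to the raisable (resp.\ lowerable) vertices, and a site corresponding
to $t$ carries the variable $z_t(N_t)$.
\item[{\rm(b)}] $L_{s,k,\iota}(T)=H(N)$.
\end{itemize}
\end{prop}

\begin{proof}
We first give the bijections, checking (a) and locating the double sites.

\smallskip\noindent
(E) The boundary of $T$ is a lattice path made of steps up and steps to the
right. It comes up the line $i=0$, contains the segments from $(i,y_i)$ to
$(i+1,y_i)$, and ends along the line $j=k$. Every such path comes from a unique
$T$. The path has one lattice point $(i,j)$ on each line $i+j=t$, and we put
$N_t:=\min\{i,k-j\}$. This is $i$ for $t\le k$ and $k-j$ for $t\ge k$. Hence $N$
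is a height function, in which a step up from $t$ to $t+1$ gives an arrow towards
$t+1$, and a step to the right gives an arrow towards $t$. Conversely, a height
function determines such a path by the same formulas. A concave corner is a step
up followed by a step to the right, that is, a sink. Likewise a convex corner is
a source. There are no pure edges and no double sites.

\smallskip\noindent
(R) Put $N_{k+i}:=k+\min\{i,0\}-y_i$. The drop along $E_i$ is $d_i$ for $i\ge0$
and $1-d_i$ for $i<0$. So the conditions of Definition \ref{reyd} say exactly
that $N$ is a height function, and (a) is immediate. In Definition
\ref{reyd}\,(1), the pure edge named is one with parent $k+i$. Of the two
conditions $d_{i-1}>0$ and $d_i=0$, the one on the mixed edge at $k+i$ follows
from admissibility, and the other says that the pure edge is flat. The same holds
in Definition \ref{reyd}\,(2), with $k+i$ as the child. Thus an admissible point
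is double exactly when its vertex is the parent on a flat edge, and a removable
point is double exactly when its vertex is the child on a flat edge.

\smallskip\noindent
(W) Let $N_t$ be the number of blocks in row $t$. They fill the columns
$0,\dots,N_t-1$. The drop from $t$ to its child is the number of columns whose top
block is in row $t$, and these columns have integer height exactly when that edge
is mixed. So proper walls correspond to height functions. An admissible slot in
row $t$ lies in column $N_t$ and a removable block lies in column $N_t-1$, which
gives (a). Two blocks of height $\frac12$ added to, or deleted from, one column
lie in the rows $t,t'$ of a pure edge, and this edge must be flat. For a flat
edge, $N+\one_t+\one_{t'}$ is a height function exactly when
$\kappa_t=\kappa_{t'}=1$, and $N-\one_t-\one_{t'}$ is one exactly when
$\kappa_t=\kappa_{t'}=-1$. These are therefore the cases in which a double site
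occurs.

\smallskip
We now prove (b). A vertex $t$ lying on no flat edge has no double site, so it
contributes $\kappa_tz_t(N_t)$ to $L_{s,k,\iota}(T)$ by (a) and (\ref{rl}).
Consider a flat edge with parent $t$ and child $t'$. Its ends carry the same
variable, and $\kappa_t,\kappa_{t'}\in\{1,-1\}$. By (\ref{rl}), there is a
positive site at $t$ if $\kappa_t=1$, a negative site at $t'$ if
$\kappa_{t'}=-1$, and no other site. The edge thus contributes its variable to
$L_{s,k,\iota}(T)$ with the following coefficient:
\[
\begin{array}{c|cccc}
(\kappa_t,\kappa_{t'}) & (1,1) & (1,-1) & (-1,1) & (-1,-1)\\ \hline
\text{(R)} & 2 & 2-2 & 0 & -2\\
\text{(W)} & 2 & 1-1 & 0 & -2
\end{array}
\]
Each entry equals $\kappa_t+\kappa_{t'}$, as required.
\end{proof}

\begin{ex}
In type ${\rm A}^{(2)}_4$ with $k=2$, take the revised diagram with $y_i=i+2$ for
$i\le-3$, $(y_{-2},\dots,y_4)=(-1,-1,-1,-1,0,1,1)$ and $y_i=2$ for $i\ge5$. Its
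height function and arrows are as follows, where $=$ marks a pure edge.
\[
\setlength{\arraycolsep}{2.5pt}
\begin{array}{r|ccccccccccccccccccc}
t & & -1 & & 0 & & 1 & & 2 & & 3 & & 4 & & 5 & & 6 & & 7 & \\ \hline
\pi(t) & \to & 2 & \leftarrow & 1 & = & 1 & \leftarrow & 2 & \leftarrow & 3
 & \to & 2 & \to & 1 & = & 1 & \to & 2 & \leftarrow\\
N_t & & 0 & & 1 & & 2 & & 3 & & 3 & & 2 & & 1 & & 1 & & 0 & \\
\kappa_t & & 1 & & -1 & & 1 & & 0 & & -1 & & 0 & & 1 & & -1 & & 1 &
\end{array}
\]
The terms of the flat edge $\{5,6\}$ cancel, and
$H(N)=z_{-1}(0)-z_0(1)+z_1(2)-z_3(3)+z_7(0)$.
\end{ex}

\section{Proof}

Put $F_{s,k}:=\{L_{s,k,\iota}(T)\mid T\in\cT_k\}$. By Proposition \ref{dict},
this is the set of all $H(N)$. It contains $x_{s,k}$ by (\ref{H0}).

\subsection{Proof of Theorem \ref{main} (i)}\label{closed}

We show that $F_{s,k}$ is closed. Let $\vp=L_{s,k,\iota}(T)=H(N)$.

If $x_{r,c}$ has a positive coefficient in $\vp$, then it is the variable of a
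positive site. So there is a raisable vertex $t$ with $z_t(N_t)=x_{r,c}$, and
$\vp-\beta_{r,c}=H(N+\one_t)$ by Proposition \ref{move}. This is (C1).

If the coefficient is negative, there is similarly a lowerable vertex $t$ with
$z_t(N_t)=x_{r,c}$. Then $N_t\ge1$, so $r\ge s+1\ge2$. Proposition \ref{move},
applied to $N-\one_t$, gives
\begin{equation}\label{down}
\vp+\beta_{r-1,c}=H(N-\one_t).
\end{equation}
This is (C2).

Hence $\bigcup_{s,k}F_{s,k}$ is closed and contains all coordinate functions.
Proposition \ref{crit} now gives (i). \qed

\subsection{Proof of Theorem \ref{main} (ii)}\label{conv}

Since $F_{s,k}$ is closed, it contains $\Xi'_{s,k,\iota}$. Conversely, we show
$H(N)\in\Xi'_{s,k,\iota}$ by induction on $\sum_tN_t$. The case $N=0$ is
(\ref{H0}).

Every $N\ne0$ has a lowerable vertex: among the vertices where $N$ is maximal,
take one farthest from the root. By repeated use of Proposition \ref{move},
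$H(N)$ is therefore $x_{s,k}$ minus a nonempty sum of forms $\beta_{r,c}$ with
$r\ge s$. Among these choose $\beta_j$ with $j^+$ maximal. By (\ref{beta}), the
variable $x_{j^+}$, which is not $x_{s,k}$, has a negative coefficient in $H(N)$.

Now choose a variable $x_{r,c}$ with negative coefficient in $H(N)$ and with $r$
minimal, and take $t$ as in (\ref{down}). The coefficient of $x_{r-1,c}$ is
nonnegative in $H(N)$, so it is positive in $H(N-\one_t)=H(N)+\beta_{r-1,c}$.
Thus $H(N)=S'_{r-1,c}H(N-\one_t)$, which lies in $\Xi'_{s,k,\iota}$ by induction.
\qed

\end{document}
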